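\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\bar\partial}
\newcommand{\nn}{\mathsf n}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}

\begin{document}
\begin{frontmatter}
\title{A scalar proof of soliton resolution and long-time asymptotics for the Degasperis--Procesi equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhou, Wang and Fan on the long-time behaviour of the Degasperis--Procesi equation
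\[
u_t-u_{txx}+3\kappa u_x+4uu_x=3u_xu_{xx}+uu_{xxx}
\]
with Schwartz data of positive momentum. The $3\times3$ Riemann--Hilbert problem is replaced by a problem for one scalar function with a jump on a hyperbola. Explicit changes of the unknown remove the jump, and the Cauchy--Pompeiu formula then gives the asymptotics. We obtain soliton resolution with error $\OO(t^{-K})$ for every $K$, and an explicit Zakharov--Manakov formula with error $\OO(t^{-1+\rho})$ for every $\rho>0$. The scattering data need not be generic.
\end{abstract}

\begin{keyword}
Degasperis--Procesi equation \sep Riemann--Hilbert problem \sep $\db$-method \sep Soliton resolution
\end{keyword}
\end{frontmatter}
\tableofcontents

\section{Introduction}

We study the behaviour as $t\to+\infty$ of solutions to the Cauchy problem for the Degasperis--Procesi (DP) equation
\begin{align}
&u_t-u_{txx}+3\kappa u_x+4uu_x=3u_xu_{xx}+uu_{xxx},\label{DP}\\
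&u(x,0)=u_0(x)\in\mathcal S(\R),\qquad \kappa+u_0-u_0''>0,\label{IC}
\end{align}
where $\kappa>0$. By scaling we take $\kappa=1$. The inequality in \eqref{IC} is the usual condition for the inverse scattering transform. Under it the solution is global, stays in the Schwartz class, and satisfies the same inequality at all times \cite[Section 1]{CIL}.

The equation was found by Degasperis and Procesi \cite{DP}, and it models shallow water waves of moderate amplitude \cite{CL}. Its Lax pair \cite{DHH} is of third order, which is the main difference from the Camassa--Holm equation. Matsuno \cite{Ma} computed the multisolitons, and Constantin, Ivanov and Lenells \cite{CIL} set up the inverse scattering transform. Boutet de Monvel and Shepelsky \cite{BS} represented the solution by a $3\times3$ Riemann--Hilbert (RH) problem, conjectured the location of its poles, and treated the sector $0<x/t<3$ without solitons. The half-line problem was analysed in \cite{BLS}. More recent work concerns the transition zones \cite{WZF} and the linear asymptotic stability of one soliton \cite{DJL}.

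The work closest to ours is that of Zhou, Wang and Fan \cite{ZWF}. They allow solitons and give asymptotics in the following regions of $\xi=x/t$:
\begin{itemize}
\item I. The solitonic region, $\xi<-\frac38$ or $\xi>3$.
\item II. The Zakharov--Manakov regions, $-\frac38<\xi<0$ and $0\le\xi<3$.
\end{itemize}
Their proof deforms a $3\times3$ problem on six rays, with up to 24 phase points. It then solves a soliton problem, a local problem, two small-norm problems and a $\db$-problem. We reach the result by a shorter route, based on four observations.
\begin{enumerate}
\item The three components of the vector RH problem are the values of one scalar function at the three roots of a cubic. This function jumps only on a hyperbola.
\item For $\xi<3$ we normalize the eigenfunctions at $x=-\infty$, and all poles become negligible. For $\xi>3$ the poles give one linear system, which is uniformly invertible by Cauchy's determinant formula. No pole has to be traded for a jump.
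\item If the lenses and the local model are inserted with cut-off functions, no jump remains. The eigenfunction is known to exist, so we only have to estimate it. One inequality in the supremum norm replaces the theory of singular integral equations.
\item Conservation laws let us recover $u$ by convolution or interpolation. We never differentiate an RH problem with respect to $t$.
\end{enumerate}

Several tools come from earlier work. Wronskians of adjoint solutions and scalar eigenfunctions for third-order operators go back to Kaup \cite{Ka}, Caudrey \cite{Ca}, and Deift, Tomei and Trubowitz \cite{DTT}. The lenses are those of Deift and Zhou \cite{DZ}, in the $\db$-form of McLaughlin, Miller and Dieng \cite{MM,DMM}. The local model is due to Its \cite{Its}. The choice between left and right scattering data, and the positivity of soliton determinants \cite{KM}, are familiar from the KdV equation. For peakons, the spectrum was shown to be real and simple in \cite{LS}. We use no lemma of \cite{ZWF}, and the only result on RH problems that we quote is the local model.

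\subsection{Main results}

The scattering data, constructed in Section \ref{s2}, consist of reflection coefficients $r_\pm(s)$ on the two branches
\[
\gamma_\pm(s)=\pm\sqrt{\frac{4+s^2}{12}}+\frac{\ii s}2,\qquad s\in\R,
\]
of a hyperbola, together with eigenvalues $z_n$ and norming constants $c_n>0$, $n=1,\dots,N$. We put $\nu=-\frac1{2\pi}\log(1-|r_+|^2)$.

\begin{theorem}\label{th}
Let $u$ solve \eqref{DP}--\eqref{IC} with $\kappa=1$. The following hold as $t\to+\infty$.
\begin{itemize}
\item {\rm\bf Solitonic region I.} For all $\varepsilon,K>0$, uniformly for $\xi\le-\frac38-\varepsilon$ and for $\xi\ge3+\varepsilon$,
\begin{equation}\label{mainI}
u(x,t)=u^{sol,N}(x,t)+\OO(t^{-K})=\sum_{n=1}^NU_n(x-v_nt-x_n)+\OO(t^{-K}).
\end{equation}
Here $u^{sol,N}$ is the $N$-soliton \eqref{Nsol} with data $\{z_n,c_n\}$. The $U_n$ are the solitary waves \eqref{1sol}, with distinct speeds $v_n>3$, and the $x_n$ are given by \eqref{xn}.

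\item {\rm\bf Zakharov--Manakov regions II.} Let $\theta(s)=s\big(\xi-\frac3{1+s^2}\big)$. Let $s_1$, and for $\xi<0$ also $s_2>s_1$, be the positive zeros of $\theta'$. Put $\eta_j=(-1)^{j+1}$ and $\nu_j=\nu(s_j)$. For every $\rho>0$, uniformly for $\xi$ in compact subsets of $(-\frac38,0)$ or of $[0,3)$,
\begin{equation}\label{mainII}
u(x,t)=t^{-1/2}\sum_j\mathcal A_j\cos\Theta_j+\OO(t^{-1+\rho}),
\end{equation}
where
\begin{align*}
\mathcal A_j&=\frac{18s_j}{(1+s_j^2)^2}\sqrt{\frac{(3+s_j^2)\,\nu_j}{3(4+s_j^2)\,|\theta''(s_j)|}},\\
\Theta_j&=t\theta(s_j)+\eta_j\Big(\nu_j\log|t\theta''(s_j)|+\frac{3\pi}4-\arg\Gamma(\ii\nu_j)\Big)\\
&\quad-\arg\big(\tilde r_+(s_j)\gamma_+'(s_j)\big)-\varphi_j-s_j\Lambda .
\end{align*}
A term with $\nu_j=0$ is zero. The quantities $\tilde r_+$, $\Lambda$ and $\varphi_j$ are defined in \eqref{rdef}, \eqref{ddef} and \eqref{dloc}. They are determined by $\xi$ and the scattering data (Remark \ref{trace}).
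\end{itemize}
\end{theorem}

\begin{remark}\label{compare}\rm
This is Theorem 1.1 of \cite{ZWF}, where the errors are $\OO(t^{-1+\rho})$ in region I and $\OO(t^{-3/4})$ in region II. The vector used there has components $m_j(k)=f(\lambda_j(k))$, with $f$ as in \eqref{fg} and $\lambda_j=(e^{2\pi\ii j/3}k+e^{-2\pi\ii j/3}k^{-1})/\sqrt3$. Also $r(k)=r_\mp(k-k^{-1})$ for $\pm k>0$. The two statements differ in the following ways.

(a) The eigenvalues of \cite{ZWF} in the first sector come in pairs $e^{\ii\phi}$, $e^{\ii(\pi/3-\phi)}$, and each pair gives one soliton. Our $N$ counts the pairs.

(b) The norming constants in \cite{ZWF} are modified, but only for $\xi<-\frac38$. There $u^{sol,N}$ is exponentially small for any positive constants.

(c) The coefficient $f_1$ in \cite{ZWF} is the unevaluated time derivative of a sum of local contributions. Formula \eqref{mainII} evaluates this derivative (Remark \ref{last}), with one correction. In \cite{ZWF} the variable $y/t$ is replaced by $x/t$ inside the oscillating factors, which loses the phase $s_j\Lambda$. We compute all constants afresh and do not claim agreement with the printed ones.

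(d) We do not use the assertion $r(\pm1)=0$ of \cite{ZWF}. By \eqref{unit}, $|r(\pm1)|=1$ unless $A(1/\sqrt3)=0$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{s2} derives the scalar RH problem. It proves the facts about the direct problem that are taken as input in \cite{ZWF}. Section \ref{s3} removes the jump. Section \ref{s4} treats the discrete spectrum, and Section \ref{s5} the phase points. Section \ref{s6} returns to the variable $x$ and proves Theorem \ref{th}. Throughout, $\langle s\rangle=1+|s|$, and $C,c$ are positive constants.

\section{Inverse scattering transform and scalar RH problem}\label{s2}

\subsection{The Lax pair and spectral analysis}

Put $q=(1+u-u_{xx})^{1/3}$. Equation \eqref{DP} can be written in either of the forms
\begin{equation}\label{forms}
q_t+(uq)_x=0,\qquad u_t+uu_x=-\tfrac12\partial_xe^{-|x|}*\big(3u+\tfrac32u^2\big).
\end{equation}
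It is the compatibility condition \cite{DHH,BS} of
\begin{equation}\label{Lax}
\psi_{xxx}-\psi_x=\lambda q^3\psi,\qquad \psi_t=\lambda^{-1}(\psi_{xx}-\psi)-u\psi_x+u_x\psi .
\end{equation}
Let $y=x-\int_x^\infty(q-1)\,dx'$, and let $x=X(y,t)$ be the inverse map. By \eqref{forms}, $X_t=u$, and the integrals $\ell=\int(q-1)\,dx$ and $\int(q^3-1)\,dx=\int u\,dx$ are conserved.

\begin{lemma}\label{apriori}
The quantities $\int_x^{x+1}q^3\,dx'$, $u$ and $X_{tt}$ are bounded for $x\in\R$, $t\ge0$.
\end{lemma}
\begin{proof}
The integral of $(q-1)^2(q+2)=(q^3-1)-3(q-1)$ is conserved, and $q^3\le8+2(q-1)^2(q+2)$. This gives the first bound. The others follow from
\begin{equation}\label{conv}
u=\tfrac12e^{-|x|}*(q^3-1)
\end{equation}
and from \eqref{forms}, since $X_{tt}=u_t+uu_x$.
\end{proof}

For $\phi=q\psi$ and ${}'=\partial_y$, the first equation in \eqref{Lax} becomes
\begin{equation}\label{spec}
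\phi'''-\phi'-2V\phi'-V'\phi=\lambda\phi,\qquad 1+2V=2(q'/q)'+(q'/q)^2+q^{-2},
\end{equation}
with $V\in\mathcal S(\R)$. Let $W(\phi_1,\phi_2)=\phi_1\phi_2'-\phi_1'\phi_2$ and
\begin{equation}\label{bracket}
\begin{aligned}
{}[\phi,\tilde\phi]&=\phi''\tilde\phi-\phi'\tilde\phi'+\phi\tilde\phi''-(1+2V)\phi\tilde\phi\\
&=\psi_{xx}\tilde\psi-\psi_x\tilde\psi_x+\psi\tilde\psi_{xx}-\psi\tilde\psi .
\end{aligned}
\end{equation}
Suppose that $\phi_i$ solve \eqref{spec} with $\lambda$, and $\tilde\phi_i$ with $-\lambda$. Differentiation shows that $[\phi_1,\tilde\phi_1]$ is constant and that $W(\phi_1,\phi_2)$ solves \eqref{spec} with $-\lambda$. Moreover
\begin{align}
W(W(\phi_1,\phi_2),\tilde\phi_1)&=[\phi_1,\tilde\phi_1]\phi_2-[\phi_2,\tilde\phi_1]\phi_1,\label{cross}\\
[W(\phi_1,\phi_2),W(\tilde\phi_1,\tilde\phi_2)]&=[\phi_1,\tilde\phi_1][\phi_2,\tilde\phi_2]-[\phi_2,\tilde\phi_1][\phi_1,\tilde\phi_2].\label{binet}
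\end{align}
The first identity is checked by expanding. The second follows from it, because $[W(\phi_1,\phi_2),\phi_3]$ is the $3\times3$ Wronskian and hence is cyclically symmetric.

We write $\lambda=P(p):=p^3-p$ and use $p$ as the spectral parameter. Two roots of $P=\lambda$ have the same real part only if they are complex conjugate points of the hyperbola
\[
\Sigma=\Sigma_+\cup\Sigma_-,\qquad \Sigma_\pm=\gamma_\pm(\R).
\]
For $p=\gamma_\pm(s)$ we have $p-\bar p=\ii s$ and $p\bar p=(1+s^2)/3$. The third root $p_*=-p-\bar p$ is real, with $|p_*|>1$.

Let $\Omega_L,\Omega_M,\Omega_R$ be the left, middle and right components of $\mathbb C\setminus\Sigma$. They contain $-1,0,1$ respectively. By continuity, they consist of the roots with the smallest, middle and largest real part. For $p\in\overline{\Omega_M}$ we denote the other two roots by $p_L\in\overline{\Omega_L}$ and $p_R\in\overline{\Omega_R}$. They satisfy $|p_R-p_L|\ge c\langle p\rangle$.

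\begin{lemma}\label{jost}
Fix $t$. For $p\in\overline{\Omega_R}$ (resp.\ $\overline{\Omega_L}$), equation \eqref{spec} has a unique solution $J(p)=e^{py}\nn(y,p)$ with $\nn\to1$ as $y\to-\infty$ (resp.\ $+\infty$). It is analytic in $p$ and smooth up to $\Sigma$. Every derivative $\partial_y^i\partial_p^l(\nn-1)$ is $\OO(\langle p\rangle^{-1}\langle y\rangle^{C})$ and decreases rapidly at the normalizing end.
\end{lemma}
\begin{proof}
By the reflection $y\mapsto-y$ we may take $p\in\overline{\Omega_R}$. Let $\mathcal G(\varsigma)=\sum e^{p'\varsigma}/P'(p')$, summed over the roots $p'$ of $P=\lambda$. This is a divided difference, so coinciding roots cause no singularity. Variation of constants and one integration by parts give
\[
\nn(y)=1+\int_0^\infty e^{-p\varsigma}\big(2\mathcal G'(\varsigma)V(y-\varsigma)-\mathcal G(\varsigma)V'(y-\varsigma)\big)\nn(y-\varsigma)\,d\varsigma .
\]
We have $\re p'\le\re p$, and $|P'(p')|\sim3|p|^2$ for large $p$. Hence the $l$-th $p$-derivatives of $e^{-p\varsigma}\mathcal G$ and $e^{-p\varsigma}\mathcal G'$ are $\OO(\langle p\rangle^{-1}\langle\varsigma\rangle^{l+2})$. Volterra iteration gives $\nn$. The estimates follow by induction from the differentiated equation, in which $\partial_y$ falls only on $V$ and $\nn$.
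\end{proof}

Define
\[
A(p)=[J(p),J(-p)],\qquad a(p)=\frac{A(p)}{P'(p)},\qquad B(p)=[J(p),J(-\bar p)],
\]
the last for $p\in\Sigma$ only. Then $A$ is even, $B(-\bar p)=B(p)$, and both commute with complex conjugation. To compute them, integrate the $y$-derivatives of $[J(p),e^{-py}]$ and $[J(p),e^{-\bar py}]$, with $V=0$ in the bracket. For $p\in\overline{\Omega_R}$ and $p=\gamma_+(s)$ respectively, this gives
\[
A=P'(p)+\int_\R(2pV-V')\nn\,dy,\qquad B=\int_\R e^{\ii sy}(2\bar pV-V')\nn\,dy .
\]
So $a\to1$ as $p\to\infty$, and all derivatives of $A$ are polynomially bounded. Repeated integration by parts shows that $B\circ\gamma_\pm\in\mathcal S(\R)$. For $p\notin\Sigma$, the integral equation shows that $\nn\to a(p)$ at the end opposite to the normalizing one.

The time dependence is found in the usual way \cite{BS}. The function $e^{t/p}J(p)/q$ solves the second equation in \eqref{Lax}, because the defect solves the first equation and is $o(e^{py})$ at the normalizing end. At $x=+\infty$ the system \eqref{Lax} has constant coefficients and the solutions $e^{p'x+t/p'}$. So a term $e^{p'y}$ in the asymptotics of $J(p)$ there acquires the factor $e^{t(1/p'-1/p)}$. In particular $A$ does not depend on $t$, and $B$ is multiplied by $e^{3\ii st/(1+s^2)}$.

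\begin{lemma}\label{pos}
We have $A>0$ on $[1,\infty)$. For $p=\gamma_\pm(s)$,
\begin{equation}\label{unit}
|A(p)|^2-|B(p)|^2=s^2A(p_*)\ge cs^2 .
\end{equation}
\end{lemma}
\begin{proof}
At $\lambda=0$ we have $J(1)=qe^{x-\ell}$ and $J(-1)=qe^{-x}$, so $a(1)=e^{-\ell}$. Let $p>1$, so that $\lambda>0$, and put $\psi=J(p)/q$. The functions $\psi,\psi_x,\psi_{xx}-\psi$ are positive near $-\infty$. They stay positive, because $(\psi_{xx}-\psi)_x=\lambda q^3\psi$. Likewise $\tilde\psi,-\tilde\psi_x,\tilde\psi_{xx}>0$ for $\tilde\psi=J(-p)/q$. Now \eqref{bracket} gives $A(p)>0$.

For $p\in\Sigma$, comparison at the normalizing end gives
\begin{equation}\label{WJ}
W(J(p),J(\bar p))=(\bar p-p)J(-p_*).
\end{equation}
Insert this, and the same formula for $-p$, into \eqref{binet}.
\end{proof}

\subsection{The discrete spectrum}

\begin{lemma}\label{zeros}
The function $a$ has finitely many zeros in $\Omega_R$. They are simple and lie in $(1/\sqrt3,1)$. Let $z$ be a zero, and let $z''<-1<0<z'<z$ be the roots of $P=P(z)$. Then $J(z)\sim be^{z'y}$ as $y\to+\infty$, with $b/a'(z)>0$, and
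\begin{equation}\label{prop}
\frac{W(J(-z''),J(-z))}{z''-z}=\frac{a(z'')}bJ(z).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{unit}, $A$ can vanish on $\Sigma_+$ only at the vertex $1/\sqrt3$, and then $A'\ne0$ there. Since $a\to1$ at infinity, the zeros are finite in number.

Let $z\in\Omega_R$ be a real zero. By Lemma \ref{pos}, $z<1$. Since $V$ decreases rapidly, \eqref{spec} has at each end a basis of solutions asymptotic to the three exponentials. As $a(\pm z)=0$, it follows that $J(z)=(b+o(1))e^{z'y}$ at $+\infty$ for some real $b$, and $J(-z)=\OO(e^{-z'y})$ at $-\infty$.

We have $[J(-z),J(z)]=A(z)=0$. Also $[J(-z''),J(z)]=0$, since both functions decay at $-\infty$. By \eqref{cross}, the left side of \eqref{prop} is therefore a multiple of $J(z)$. It behaves like $a(z'')e^{z'y}$ at $+\infty$, and $a(z'')>0$. This proves $b\neq0$ and \eqref{prop}.

Differentiating \eqref{spec} in $p$ gives
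\[
\partial_y[\partial_pJ(p),J(-p)]=P'(p)J(p)J(-p)=-\partial_y[J(p),\partial_p(J(-p))].
\]
At $p=z$ the first bracket vanishes at $-\infty$ and the second at $+\infty$. Hence $a'(z)=\int J(z)J(-z)\,dy$. The functions $\psi=J(-z'')/q$ and $\tilde\psi=J(-z)/q$ both solve the first equation in \eqref{Lax} with parameter $|P(z)|$. So \eqref{prop} gives
\begin{align*}
|P(z)|\,a(z'')(z''-z)\frac{a'(z)}b
&=\int|P(z)|q^3\tilde\psi(\psi\tilde\psi_x-\psi_x\tilde\psi)\,dx\\
&=\int\tilde\psi(\psi_{xxx}\tilde\psi_x-\psi_x\tilde\psi_{xxx})\,dx
=-\frac32\int\psi_{xx}\tilde\psi_x^2\,dx .
\end{align*}
The boundary terms are $\OO(e^{-(z-z')|x|})$. Since $\psi_{xx}>0$ by the proof of Lemma \ref{pos}, we get $a'(z)/b>0$. Thus real zeros are simple.

To exclude nonreal zeros, replace $q^3$ by $1+\vartheta(q^3-1)$, $0\le\vartheta\le1$. Everything above applies for each $\vartheta$. The functions $A,A'$ are jointly continuous in $(\vartheta,p)$, and the zeros stay bounded. The set of $\vartheta$ for which there is a nonreal zero is open, by Rouch\'e's theorem. It is also closed. Indeed, a nonreal limit of such zeros is not on $\Sigma_+$. At a real limit, two conjugate zeros would merge in the convex set $\overline{\Omega_R}$, giving $A=A'=0$, which we have excluded. The set does not contain $\vartheta=0$, so it is empty.
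\end{proof}

Let $z_1,\dots,z_N$ be the zeros, and let $c_n>0$ be the value of $b/a'(z_n)$ at $t=0$. Put
\[
z_{N+n}=-z_n',\qquad z_{N+n}'=-z_n,\qquad c_{N+n}=c_n .
\]
For $m=1,\dots,2N$ define
\[
\mu_m=z_m-z_m'\in(0,1),\qquad v_m=\frac1{z_mz_m'}=\frac3{1-\mu_m^2},\qquad D_m=c_me^{-\mu_m(y-v_mt)} .
\]
For $n\le N$ the intervals $[z_n',z_n]\subset(0,1)$ are strictly nested, so the speeds $v_n$ are distinct. The other $N$ intervals are their mirror images.

\subsection{The RH problem and the recovery of the solution}

For $p\in\overline{\Omega_M}$ let $\nn_M=e^{-py}W(J(-p_L),J(-p_R))/(p_L-p_R)$. We define two functions of $p$, normalized at $y=+\infty$ and at $y=-\infty$ respectively:
\begin{equation}\label{fg}
\begin{array}{c|ccc}
&\Omega_L&\Omega_M&\Omega_R\\\hline
f&\nn&\nn_M/a(p_L)&\nn/a\\
g&\nn/a&\nn_M/a(p_R)&\nn
\end{array}
\end{equation}
Near either branch of $\Sigma$ we write $F(s)=f(\gamma_\pm(s))$ and $G(s)=g(\gamma_\pm(s))$, and we often omit the sign. The side $\im s>0$ is the left side of the branch. Put
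\[
E(s)=\exp\Big(-\ii s\Big(y-\frac{3t}{1+s^2}\Big)\Big).
\]

\begin{proposition}\label{RH}
The functions $f,g$ are meromorphic off $\Sigma$, are continuous up to $\Sigma$ from each side, and tend to $1$ uniformly as $p\to\infty$. They have the following properties.
\begin{itemize}
\item Jump relations: for $s\in\R$,
\begin{align}
F(s-\ii0)&=F(s+\ii0)+r(s)E(s)F(-s+\ii0),\label{jf}\\
G(s+\ii0)&=G(s-\ii0)+\tilde r(s)E(s)G(-s-\ii0).\label{jg}
\end{align}
The coefficients $r_\pm,\tilde r_\pm$ are Schwartz functions, and each is conjugated by $s\mapsto-s$. They have a common modulus, which is less than $1$ for $s\ne0$. Moreover $\tilde r_+\gamma_+'=\tilde r_-\gamma_-'$.
\item Residue conditions: all poles are at most simple, and with constants $\tilde c_m$,
\begin{equation}\label{res}
\res_{z_m}f=D_mf(z_m'),\qquad \res_{z_m'}g=\tilde c_mD_m^{-1}g(z_m),\qquad m=1,\dots,2N.
\end{equation}
There are no other poles.
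\item Reconstruction:
\begin{equation}\label{rec}
q=f(0)=g(0),\qquad X=y+\log\frac{f(0)}{f(-1)}=y+\ell+\log\frac{g(0)}{g(-1)} .
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
The first sentence follows from Lemmas \ref{jost}--\ref{zeros}. Note that $1/a=P'/A$ is continuous at the vertices.

On $\Sigma$ the roots $p_L,p_R$ are $\bar p$ and $p_*$, in some order. By \eqref{WJ}, \eqref{cross} and $P'(\bar p)=(\bar p-p)(\bar p-p_*)$,
\[
\frac{\nn_M(p)}{a(\bar p)}=\nn(p)-\frac{B(p)}{A(\bar p)}e^{-\ii sy}\,\nn(\bar p).
\]
We also have $|P'(p)|^2=s^2P'(p_*)$, so \eqref{unit} reads $1-|B/A|^2=a(p_*)/|a(p)|^2$. Solving the relations at $p$ and $\bar p$ for $\nn(p)$ gives
\[
\frac{\nn(p)}{a(p)}=\frac{\nn_M(p)}{a(p_*)}+\frac{B(p)P'(p)}{A(p)P'(\bar p)}e^{-\ii sy}\,\frac{\nn_M(\bar p)}{a(p_*)} .
\]
These two relations are \eqref{jf} and \eqref{jg}, with
\begin{equation}\label{rdef}
\tilde r_+,\ r_-=-\frac{B(p)}{A(\bar p)},\qquad r_+,\ \tilde r_-=\frac{B(p)P'(p)}{A(p)P'(\bar p)} .
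\end{equation}
Here $B$ is taken at $t=0$, and $p=\gamma_\pm(s)$ according to the subscript. Differentiating $P(\gamma_-)=-P(\gamma_+)$ gives $P'(\bar p)/P'(p)=-\gamma_+'/\gamma_-'$ at $p=\gamma_+(s)$. The stated properties of the coefficients follow from this, from \eqref{unit}, and from the symmetries of $A$ and $B$. If $A$ vanishes at $s=0$, then it does so simply and $B$ vanishes too, so the quotients are still smooth.

The residue of $f$ at $z=z_n$ is given by \eqref{prop}. At $p=-z'$ we have $p_L=-z$ and $p_R=-z''$. Comparison at $+\infty$ gives $W(J(z),J(z''))=b(z''-z')J(-z)$, and
\[
\frac d{dp}a(p_L)=-a'(z)\frac{P'(z')}{P'(z)}=a'(z)\frac{z''-z'}{z''-z}.
\]
So the residue there is $(b/a'(z))e^{(z'-z)y}f(-z)$, as claimed. The ratio $T=g/f$ does not depend on $y,t$. It has simple zeros at the $z_m$ and simple poles at the $z_m'$. This gives the conditions for $g$.

Finally, \eqref{rec} follows from $J(1)=qe^{x-\ell}$, $J(-1)=qe^{-x}$ and $a(1)=e^{-\ell}$.
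\end{proof}

\section{Reduction to a pure $\db$-problem}\label{s3}

\subsection{A representation formula}

Write $s=\sigma+\ii\tau$ and $S=\{|\tau|\le\delta_0\}$. We take $\delta_0$ so small that $\im\gamma_\pm'\ge\frac14$ on $S$, which makes $\gamma_\pm$ bi-Lipschitz there. We also require the strips $\gamma_\pm(S)$ to be disjoint and to avoid the points $0,-1,z_m,z_m'$. For a function $H$ of $p$ we write $H(s)$ for $H(\gamma_\pm(s))$. We denote by $\|H\|$ the supremum of $|H|$ outside fixed small discs about its poles. These discs avoid the strips and the other points just listed.

\begin{lemma}\label{CP}
Let $H$ be meromorphic outside the strips, with finitely many simple poles $p_m$. In the strips, let $H$ be bounded, continuous except at finitely many points, and locally Lipschitz off $\Sigma$. Suppose that $H\to1$ at infinity and that $\db H(s)\in L^1\cap L^\varkappa(S)$ for some $\varkappa>2$. Then
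\begin{equation}\label{rep}
H(p)=1+\sum_m\frac{\res_{p_m}H}{p-p_m}+e(p),\qquad e(p)=\frac1\pi\sum_\pm\iint_S\frac{\gamma_\pm'(s)\,\db H(s)}{p-\gamma_\pm(s)}\,d\sigma d\tau ,
\end{equation}
and $\sup|e|\le C\|\db H\|_{L^1\cap L^\varkappa}$.
\end{lemma}
\begin{proof}
By H\"older's inequality, $e$ satisfies the bound, is continuous, and tends to $0$ at infinity. The difference of the two sides of \eqref{rep} is analytic off $\Sigma$. It is bounded and continuous across $\Sigma$, except possibly at finitely many points. It is therefore entire, and it vanishes by Liouville's theorem.
\end{proof}

Fix a smooth even function $0\le\chi\le1$ that equals $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$. For $\theta(s)=s\big(\xi-\frac3{1+s^2}\big)$ and any real $\xi$, Taylor's formula gives
\begin{equation}\label{imth}
\im\theta(s)=\tau\theta'(\sigma)+\OO(|\tau|^3\langle\sigma\rangle^{-4}),\qquad \theta'(\sigma)=\xi-\frac{3(1-\sigma^2)}{(1+\sigma^2)^2},
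\end{equation}
with a remainder independent of $\xi$. The last fraction decreases from $3$ to $-\frac38$ on $[0,\sqrt3]$ and then increases to $0$.

\subsection{Lenses in the solitonic region}\label{s32}

Let $y\ge(3+\varepsilon)t$, and let $K$ be a positive integer. Put $R=0$ for $\tau>0$, and
\[
R(s)=\chi(\tau/\delta_0)\sum_{j=0}^Kr^{(j)}(\sigma)\frac{(\ii\tau)^j}{j!}\qquad\text{for }\tau<0 .
\]
Then $|\db R|\le C|\tau|^K\langle\sigma\rangle^{-2}$. Define
\[
H(s)=F(s)-R(s)E(s)F(-s)
\]
in the strips, and $H=f$ elsewhere. By \eqref{jf}, $H$ is continuous across $\Sigma$, and $\db H(s)=-\db R(s)E(s)H(-s)$. For small $\delta_0$, \eqref{imth} with $\xi=y/t$ gives $|E|\le e^{-\varepsilon t|\tau|/2}$ in the lower half of $S$. Hence
\begin{equation}\label{eI}
|\db H|\le Ct^{-K}\langle\sigma\rangle^{-2}\|H\|,\qquad \sup|e|\le Ct^{-K}\|H\| .
\end{equation}
For $y\le-(\frac38+\varepsilon)t$ we make the same construction with $g$, $\tilde r$ and the upper half of $S$. By \eqref{jg}, we obtain \eqref{eI} again.

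\subsection{Conjugation and lenses in the Zakharov--Manakov regions}\label{s33}

Let $\xi=x/t$ lie in a compact subset of $(-\frac38,0)$ or of $[0,3)$, and fix $\alpha\in(0,\frac1{12})$. We study $g$ at
\[
y=x+h,\qquad |h|\le t^\alpha ,
\]
so that $E=e^{-\ii hs}e^{-\ii t\theta}$. Note that $\theta''(s_j)$ has the sign $\eta_j$. The set $\mathcal I=\{\sigma:\theta'(\sigma)>0\}$ is symmetric and stays away from $0$. So $|\tilde r|\le1-c$ on $\mathcal I$. Define
\begin{equation}\label{ddef}
d(p)=\exp\Big(\ii\sum_\pm\int_{\mathcal I}\frac{\nu(s)\gamma_\pm'(s)}{\gamma_\pm(s)-p}\,ds\Big),\qquad \Lambda=\ell+\log d(1).
\end{equation}
Then $d\to1$ at infinity, and $d(s+\ii0)=(1-|\tilde r|^2)d(s-\ii0)$ on $\mathcal I$. The functions $d^{\pm1}$ are bounded, because $\arg(\gamma_\pm-p)$ has total variation at most $2\pi$. The exponent is odd in $p$ and real for real $p$, so $d(0)=1$ and $d(-p)=1/d(p)$. It follows that
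\[
\Delta(s)=d(\gamma_\pm(-s))/d(\gamma_\pm(s))
\]
is the same on both branches, and $|\Delta|=1$ on $\R\setminus\overline{\mathcal I}$.

Near $s_j$, split $\nu$ as $\nu_j+(\nu-\nu_j)$ in \eqref{ddef}. The constant gives a logarithm. The rest vanishes at $s_j$, so its Cauchy integral is H\"older continuous there with any exponent below $1$. Thus there is a real number $\varphi_j$ such that
\begin{equation}\label{dloc}
\Delta(s)=e^{\ii\varphi_j}\big(-\eta_j(s-s_j)\big)^{2\ii\eta_j\nu_j}\big(1+\OO(|s-s_j|^{1-\alpha})\big),
\end{equation}
with the principal branch.

\begin{remark}\label{trace}\rm
Let $d_\R$ be the function \eqref{ddef} with $\R$ in place of $\mathcal I$. Then
\[
T=g/f=d_\R(p)\prod_{m=1}^{2N}\frac{p-z_m}{p-z_m'} .
\]
Indeed, both sides have the same jump, zeros, poles and limit at infinity, and the same orders $0$ or $\pm1$ at the vertices. On $\Omega_R$ we have $T=a$. So $\ell=-\log a(1)$ and $\tilde r_+=-r_+a(p)/a(\bar p)$, $p=\gamma_+(s)$, are explicit in the scattering data.
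\end{remark}

Let $\delta(\sigma)$ be the minimum of $\delta_0$ and the distance from $\sigma$ to the points $\pm s_j$. Set
\[
R(s)=\chi\Big(\frac\tau{\delta(\sigma)}\Big)\,\tilde r(\sigma)e^{-\ii h\sigma}\times
\begin{cases}
1,&\theta'(\sigma)<0<\tau,\\
-(1-|\tilde r(\sigma)|^2)^{-1},&\tau<0<\theta'(\sigma),\\
0,&\text{otherwise}.
\end{cases}
\]
Define
\[
H(s)=\frac{G(s)-R(s)e^{-\ii t\theta(s)}G(-s)}{d(s)}
\]
in the strips, and $H=g/d$ elsewhere. Combining \eqref{jg} at $s$ and at $-s$ gives
\[
G(s+\ii0)=(1-|\tilde r|^2)G(s-\ii0)+\tilde rE\,G(-s+\ii0).
\]
We use this relation on $\mathcal I$, and \eqref{jg} off $\mathcal I$. They show that $H$ is continuous across $\Sigma$, except possibly at the phase points. Since $R(-s)=0$ wherever $R(s)\neq0$, we obtain
\begin{equation}\label{dbar}
\db H(s)=w(s)H(-s),\qquad w=-\db R\,\Delta\,e^{-\ii t\theta}.
\end{equation}

We have $|\theta'(\sigma)|\ge c\,\delta(\sigma)\langle\sigma\rangle^{-2}$, with $c$ independent of $\delta_0\le1$. This holds for $\xi=0$ as well. On the support of $R$ we have $\tau^2\le\delta_0\delta(\sigma)$. So for small $\delta_0$, \eqref{imth} gives there
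\begin{equation}\label{decay}
|e^{-\ii t\theta}|\le\exp\big(-ct|\tau|\delta(\sigma)\langle\sigma\rangle^{-2}\big).
\end{equation}

Fix $\varkappa_0>2$ by $1/\varkappa_0=\frac12-\alpha$. We call a function \emph{negligible} if its $L^\varkappa(S)$ norm is $\OO(t^{-1/\varkappa+2\alpha})$ for $\varkappa=1$ and $\varkappa=\varkappa_0$. The basic example is
\[
\mathcal N(s)=t^\alpha\langle\sigma\rangle^{-4}\delta(\sigma)^{-\alpha}\exp\big(-ct|\tau|\delta(\sigma)\langle\sigma\rangle^{-2}\big)\mathbf 1_{|\tau|\le\delta(\sigma)} .
\]
Indeed, the $\tau$-integral of the $\varkappa$-th power of the exponential is at most
\[
C\min\Big(\delta,\frac{\langle\sigma\rangle^2}{t\delta}\Big)\le C\delta^{\alpha\varkappa}\Big(\frac{\langle\sigma\rangle^2}{t\delta}\Big)^{1-\alpha\varkappa},
\]
and $\delta^{-1+\alpha\varkappa}\langle\sigma\rangle^{-2}$ is integrable. By \eqref{decay}, $|w|\le C\mathcal N$ outside the discs $|s\mp s_j|<\delta_0/2$.

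\section{Contribution from the discrete spectrum}\label{s4}

\subsection{The reflectionless problem}

Let $\mathsf C_{ml}=1/(z_l-z_m')$, $D=\diag(D_m)$ and $\omega_m=D_m/(1+D_m)$. Put
\[
\Pi_{lm}=\frac{(z_l-z_m)(z_m'-z_l')}{(z_l-z_m')(z_m-z_l')}\qquad(l\ne m).
\]
Any two of the intervals $[z_m',z_m]$ are nested or disjoint, so $\Pi_{lm}>0$. By Cauchy's determinant formula,
\begin{equation}\label{tau}
\begin{aligned}
\mathcal T_p&:=\det\Big(I+\diag\Big(\frac{p-z_m'}{p-z_m}\Big)D\mathsf C\Big)\\
&\phantom{:}=\sum_{\mathsf S\subset\{1,\dots,2N\}}\ \prod_{m\in\mathsf S}\frac{D_m}{\mu_m}\,\frac{p-z_m'}{p-z_m}\prod_{\substack{l,m\in\mathsf S\\ l<m}}\Pi_{lm}.
\end{aligned}
\end{equation}
For $p=0,-1,\infty$, all coefficients of this polynomial in the $D_m$ are positive.

\begin{lemma}\label{cube}
The entries of $(I+D\mathsf C)^{-1}D$, and $\log(\mathcal T_p/\mathcal T_\infty)$ for $p=0,-1$, extend to smooth functions of $\omega$ on the closed cube $[0,1]^{2N}$. If $\mathsf b=(I+D\mathsf C)^{-1}D\mathbf 1$, with $\mathbf 1=(1,\dots,1)^T$, then
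\[
f^{sol}(p):=1+\sum_m\frac{\mathsf b_m}{p-z_m}=\frac{\mathcal T_p}{\mathcal T_\infty}.
\]
\end{lemma}
\begin{proof}
By Cramer's rule, each entry is a polynomial of degree at most one in each $D_m$, divided by $\mathcal T_\infty$. After multiplication by $\prod(1-\omega_m)$, such a polynomial becomes a polynomial in $\omega$. The three $\mathcal T_p$ become polynomials that are positive on the closed cube. The last formula is the determinant identity for a rank-one perturbation, since $\mathsf C_{ml}+\frac1{p-z_l}=\frac{p-z_m'}{p-z_l}\mathsf C_{ml}$.
\end{proof}

The $N$-soliton is given in parametric form by
\begin{equation}\label{Nsol}
x=X^{sol}(y,t):=y+\log\frac{\mathcal T_0}{\mathcal T_{-1}},\qquad u^{sol,N}=\partial_tX^{sol}.
\end{equation}
The derivatives of $\omega_m$ in $y$ and $t$ are constant multiples of $\omega_m(1-\omega_m)$. So $X^{sol}-y$ and each of its derivatives are bounded.

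\begin{proposition}\label{PI}
For all $\varepsilon,K>0$, uniformly as $t\to\infty$,
\[
X=X^{sol}+\OO(t^{-K})\quad\text{if }y\ge(3+\varepsilon)t,\qquad
X=y+\ell+\OO(t^{-K})\quad\text{if }y\le-(\tfrac38+\varepsilon)t .
\]
\end{proposition}
\begin{proof}
Take $H$ from Section \ref{s32}. In the first case, \eqref{rep} and \eqref{res} show that the vector of residues of $H$ is
\[
(I+D\mathsf C)^{-1}D\,\big(1+e(z_m')\big)_m .
\]
By Lemma \ref{cube} and \eqref{eI}, $\|H-f^{sol}\|\le Ct^{-K}\|H\|$. Now $\|H\|$ is finite and $\|f^{sol}\|\le C$. For large $t$ this gives $\|H\|\le C$, and then $\|H-f^{sol}\|\le Ct^{-K}$.

In the second case $D_m^{-1}=\OO(e^{-ct})$, so the residues are $\OO(e^{-ct}\|H\|)$. The same argument gives $\|H-1\|\le Ct^{-K}$. In both cases we conclude by \eqref{rec}.
\end{proof}

\subsection{Resolution into single solitons}

Let $\beta_n^\pm=\dfrac{2\pm\mu_n}{2(1\mp\mu_n)}$, and define $U_n$ by
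\begin{equation}\label{1sol}
\mathcal X_n(\varsigma)=\varsigma+\log\frac{1+\beta_n^+e^{-\mu_n\varsigma}}{1+\beta_n^-e^{-\mu_n\varsigma}},\qquad U_n(\mathcal X_n(\varsigma))=v_n\big(1-\mathcal X_n'(\varsigma)\big).
\end{equation}
We have $\mathcal X_n'\ge1-\mu_n>0$, so $U_n$ is smooth and decays exponentially. It is the solitary wave of speed $v_n$ \cite{Ma}. Put
\begin{equation}\label{xn}
x_n=\frac1{\mu_n}\log\Big(\frac{c_n}{\mu_n}\prod_{l\le2N:\ v_l>v_n}\Pi_{ln}\Big)+\sum_{l\le N:\ v_l>v_n}\log\frac{\beta_l^+}{\beta_l^-}.
\end{equation}

\begin{lemma}\label{resol}
For large $t$ we have $\partial_yX^{sol}\ge c>0$, and, uniformly in $x$,
\[
u^{sol,N}(x,t)=\sum_{n=1}^NU_n(x-v_nt-x_n)+\OO(e^{-ct}).
\]
\end{lemma}
\begin{proof}
First let $N=1$, and omit the index. Using $zz'=(1-\mu^2)/3$ and $z^2+z'^2=(2+\mu^2)/3$, we factor \eqref{tau}:
\[
\mathcal T_0=(1+\beta^+D/\mu)(1+\beta^-D/\mu),\qquad \mathcal T_{-1}=(1+\beta^-D/\mu)^2 .
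\]
So \eqref{Nsol} is a translate of \eqref{1sol}.

For general $N$, consider the zone where $v_n$ is the speed closest to $y/t$. Up to $\OO(e^{-ct})$, we have there $\omega_l=1$ for $v_l>v_n$ and $\omega_l=0$ for $v_l<v_n$. By Lemma \ref{cube}, substituting these values changes $X^{sol}$ and its first derivatives by $\OO(e^{-ct})$.

The substitution keeps in \eqref{tau} only the sets $\mathsf S$ that contain all faster indices and no slower one. What remains is the case $N=1$, with $c_n$ multiplied by the product in \eqref{xn} and $X^{sol}$ shifted by the sum in \eqref{xn}. The product is the same for $n$ and $N+n$, because reflection permutes the intervals and preserves $\Pi$. In this zone the terms $U_l$ with $l\ne n$ are $\OO(e^{-ct})$. Both claims follow.
\end{proof}

\section{Contribution from the phase points}\label{s5}

We keep the setting of Section \ref{s33}, with $\delta_0$ so small that the discs $|s\mp s_j|\le\delta_0$ are disjoint. We write $w^*(s)=\overline{w(\bar s)}$, and $\mathsf W[w]=\left(\begin{smallmatrix}0&w^*\\w&0\end{smallmatrix}\right)$.

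\subsection{The local model}

We quote the parabolic cylinder model \cite{Its,DZ}; see \cite[Appendix B]{Le}.

\begin{lemma}\label{PC}
Let $|r_0|<1$, $\nu_0=-\frac1{2\pi}\log(1-|r_0|^2)$, $\hat r_0=r_0/(1-|r_0|^2)$ and $\mathsf e(\zeta)=\zeta^{-2\ii\nu_0}e^{\ii\zeta^2/2}$. Orient the rays $\arg\zeta=\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4,-\frac\pi4$ away from $0$. There is a bounded matrix $Y^{pc}$ of determinant one, analytic off the rays, whose jumps $(Y^{pc}_-)^{-1}Y^{pc}_+$ on them are respectively
\[
\begin{pmatrix}1&0\\r_0\mathsf e&1\end{pmatrix},\quad
\begin{pmatrix}1&\overline{\hat r_0}\,\mathsf e^{-1}\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\-\hat r_0\mathsf e&1\end{pmatrix},\quad
\begin{pmatrix}1&-\bar r_0\mathsf e^{-1}\\0&1\end{pmatrix}.
\]
As $\zeta\to\infty$,
\begin{equation}\label{PCas}
Y^{pc}=I+\frac1\zeta\begin{pmatrix}0&\bar b_0\\b_0&0\end{pmatrix}+\OO(\zeta^{-2}),\qquad b_0=\sqrt{\nu_0}\,e^{\ii(\pi/4+\arg r_0-\arg\Gamma(\ii\nu_0))}.
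\end{equation}
The bounds are uniform for $r_0$ in compact subsets of the unit disc.
\end{lemma}

We smooth out these jumps. Let $a_0=r_0$ for $0<\arg\zeta<\frac\pi4$, let $a_0=-\hat r_0$ for $-\pi<\arg\zeta<-\frac{3\pi}4$, and let $a_0=0$ elsewhere. With $\chi_0=\chi(\im\zeta/\re\zeta)$, put
\[
Y_0(\zeta;r_0)=Y^{pc}\big(I+\mathsf W[(1-\chi_0)a_0\mathsf e]\big).
\]
The second factor is triangular in each sector, and it cancels the four jumps. It tends to $I$ exponentially fast, since $1-\chi_0$ vanishes near the real axis. So $Y_0$ is bounded, has determinant one, is continuous for $\zeta\neq0$, and satisfies \eqref{PCas}. Moreover
\begin{equation}\label{Y0}
\db Y_0=Y_0\,\mathsf W[-a_0\mathsf e\,\db\chi_0].
\end{equation}

Now fix a branch and a point $s_j$, and work in the disc $|s-s_j|\le\delta_0$. There $\delta(\sigma)=|\sigma-s_j|$. The map $s\mapsto-\bar s$ conjugates $R$, $\Delta$ and $e^{-\ii t\theta}$, so $w(-s)=-w^*(s)$. Therefore \eqref{dbar} becomes
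\[
\db\mathbf H=\mathbf H\,\mathsf W[w],\qquad \mathbf H(s)=\big(H(s),H(-s)\big).
\]
Let $w_j$ be obtained from $w$ by three replacements:
\begin{itemize}
\item in $R$, freeze $\tilde r(\sigma)e^{-\ii h\sigma}$ and $|\tilde r(\sigma)|$ at $\sigma=s_j$;
\item replace $\Delta$ by its leading term in \eqref{dloc};
\item replace $\theta$ by its quadratic Taylor polynomial at $s_j$.
\end{itemize}
We claim that
\begin{equation}\label{wwj}
|w-w_j|\le C\mathcal N .
\end{equation}
The part of $w$ in which $\db$ does not fall on the cut-off is $\OO(\mathcal N)$ by \eqref{decay}. The rest of $w$, and $w_j$, are supported in $\delta/2\le|\tau|\le\delta$. There the derivative of the cut-off is $\OO(1/\delta)$, and both exponentials are $\OO(e^{-ct\delta^2})$. So the three replacements cost at most
\[
C\delta^{-1}\big(t^\alpha\delta+\delta^{1-\alpha}+t\delta^3\big)e^{-ct\delta^2}.
\]
This proves \eqref{wwj}, after decreasing the constant $c$ in $\mathcal N$.

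Introduce
\begin{align*}
\zeta&=-\eta_j|t\theta''(s_j)|^{1/2}(s-s_j),\\
r_0&=\tilde r(s_j)\exp\ii\big(\varphi_j-hs_j-t\theta(s_j)-\eta_j\nu_j\log|t\theta''(s_j)|\big).
\end{align*}
In the variable $\zeta$, the equation $\db Y=Y\mathsf W[w_j]$ is exactly \eqref{Y0} when $j=2$. When $j=1$ it is the reflection of \eqref{Y0} in the real axis. It is therefore solved by $Y=Y_0(\zeta;r_0)$ for $j=2$, and by $Y=\overline{Y_0(\bar\zeta;\bar r_0)}$ for $j=1$. In both cases, for $\delta_0/2\le|s-s_j|\le\delta_0$,
\begin{equation}\label{Yas}
Y=I+\frac{\mathsf W[k_j]}{s-s_j}+\OO(t^{-1}),
\end{equation}
where
\[
k_j=-\eta_j\sqrt{\frac{\nu_j}{|t\theta''(s_j)|}}\;e^{\ii(\arg r_0-\eta_j\pi/4+\eta_j\arg\Gamma(\ii\nu_j))}.
\]
Since $\tilde r_+\gamma_+'=\tilde r_-\gamma_-'$, the product $k_j\gamma_\pm'(s_j)$ is the same on both branches. We write it as $C_je^{-\ii hs_j}$. The number $C_j=\OO(t^{-1/2})$ does not depend on $h$.

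\subsection{The estimate of the $\db$-problem}

\begin{proposition}\label{PII}
For $p=0,-1$, uniformly in $\xi$ and $|h|\le t^\alpha$,
\begin{equation}\label{gas}
\frac{g(p)}{d(p)}=1+2\re\sum_j\sum_\pm\frac{C_je^{-\ii hs_j}}{p-\gamma_\pm(s_j)}+\OO(t^{-1+3\alpha}).
\end{equation}
\end{proposition}
\begin{proof}
Let $\varrho$ be a smooth cut-off, equal to $1$ for $|s-s_j|\le\delta_0/2$ and supported in $|s-s_j|<\delta_0$. Put $\Phi=I+\varrho(Y-I)$. By \eqref{Yas}, $\Phi^{\pm1}$ are bounded for large $t$. Define $\tilde H$ in the discs about $\pm s_j$ by
\[
\tilde{\mathbf H}(s)=\big(\tilde H(s),\tilde H(-s)\big)=\mathbf H(s)\Phi(s)^{-1},
\]
for each $j$ and each branch. Elsewhere put $\tilde H=H$. In each disc,
\begin{equation}\label{final}
\db\tilde{\mathbf H}=\tilde{\mathbf H}\big(\Phi\mathsf W[w]-\db\Phi\big)\Phi^{-1}
=\tilde{\mathbf H}\Big(-\frac{\db\varrho}{s-s_j}\,\mathsf W[k_j]+\text{negligible}\Big).
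\end{equation}
To see the second equality, note that where $\varrho=1$ the coefficient is $Y\mathsf W[w-w_j]Y^{-1}$, and apply \eqref{wwj}. In the annulus, $w$ and $w_j$ are both negligible, and we apply \eqref{Yas}. Outside the discs, $\tilde H$ satisfies \eqref{dbar} with a negligible $w$.

We apply Lemma \ref{CP} to $\tilde H$ with $\varkappa=\varkappa_0$. Since $y\le3t$, the residues are $\OO(e^{-ct}\|\tilde H\|)$ by \eqref{res}. Hence
\[
\|\tilde H-1\|\le Ct^{-1/2+3\alpha}\|\tilde H\| .
\]
As $\|\tilde H\|$ is finite, this gives $\|\tilde H-1\|\le Ct^{-1/2+3\alpha}$ for large $t$.

Now evaluate \eqref{rep} at $p=0,-1$, where $\tilde H=g/d$ and the kernel is bounded. The negligible terms contribute $\OO(t^{-1+2\alpha})$. In the explicit term of \eqref{final} we may replace $\tilde{\mathbf H}$ by $(1,1)$, with an error $\OO(t^{-1+3\alpha})$. By the Cauchy--Pompeiu formula, the disc about $s_j$ then contributes
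\[
-\frac1\pi\iint\frac{\gamma_\pm'(s)}{p-\gamma_\pm(s)}\,\frac{k_j\,\db\varrho}{s-s_j}\,d\sigma d\tau=\frac{k_j\gamma_\pm'(s_j)}{p-\gamma_\pm(s_j)} .
\]
The disc about $-s_j$ contributes $-\bar k_j\gamma_\pm'(-s_j)/(p-\gamma_\pm(-s_j))$. This is the complex conjugate of the previous term.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{s6}

\begin{itemize}
\item {\rm\bf Solitonic region I.} The map $X(\cdot,t)$ is increasing. By Proposition \ref{PI}, $X-y$ is bounded on the lines $y=(3+\frac\varepsilon2)t$ and $y=-(\frac38+\frac\varepsilon2)t$. So for large $t$, a point with $\xi\ge3+\varepsilon$ has $y\ge(3+\frac\varepsilon2)t$, and a point with $\xi\le-\frac38-\varepsilon$ has $y\le-(\frac38+\frac\varepsilon2)t$.

Let $\Xi=X-X^{sol}$ in the first case and $\Xi=X-y-\ell$ in the second. Proposition \ref{PI}, applied with $\varepsilon/4$ and $2K$, gives $\Xi=\OO(t^{-2K})$ on the time interval $[t,t+1]$. By Lemmas \ref{apriori} and \ref{cube}, $\Xi_{tt}$ is bounded. Taylor's formula with step $t^{-K}$ then gives $\Xi_t=\OO(t^{-K})$.

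In the first case we thus have
\[
u(x,t)=\partial_tX^{sol}(y,t)+\OO(t^{-K}),\qquad x=X^{sol}(y,t)+\OO(t^{-K}).
\]
Since $\partial_yX^{sol}\ge c$, the function $u^{sol,N}$ is uniformly Lipschitz in $x$. So $u=u^{sol,N}+\OO(t^{-K})$. In the second case $u=\OO(t^{-K})$, while $u^{sol,N}=\OO(e^{-ct})$. In both cases Lemma \ref{resol} completes the proof of \eqref{mainI}.

\item {\rm\bf Zakharov--Manakov regions II.} Choose $\alpha<\min(\rho/3,\frac1{12})$. We have $-1/\gamma_+(s)-1/\gamma_-(s)=3\ii s/(1+s^2)$. So \eqref{rec} and \eqref{gas} give, at $y=x+h$,
\[
X=x+h+\Lambda+\OO(t^{-1/2}),\qquad q=1+\re\sum_j\frac{6\ii s_jC_j}{1+s_j^2}e^{-\ii hs_j}+\OO(t^{-1+3\alpha}).
\]
Every $x'$ with $|x'-x|\le t^\alpha/2$ therefore corresponds to some $h=x'-x-\Lambda+\OO(t^{-1/2})$. Hence
\[
q^3(x',t)-1=\re\sum_j\frac{18\ii s_jC_je^{\ii s_j\Lambda}}{1+s_j^2}\,e^{-\ii s_j(x'-x)}+\OO(t^{-1+3\alpha}).
\]
Insert this into \eqref{conv}. By Lemma \ref{apriori}, the range $|x'-x|>t^\alpha/2$ contributes $\OO(e^{-t^\alpha/2})$. Convolution with $\frac12e^{-|x|}$ divides $e^{-\ii s_jx}$ by $1+s_j^2$. We conclude that
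\begin{equation}\label{ufin}
u(x,t)=\re\sum_j\frac{18\ii s_j}{(1+s_j^2)^2}\,C_je^{\ii s_j\Lambda}+\OO(t^{-1+3\alpha}).
\end{equation}
Finally substitute the value of $C_j$, and use $-\ii\eta_j=e^{-\ii\eta_j\pi/2}$ and $|\gamma_+'(s)|^2=\frac{3+s^2}{3(4+s^2)}$. This turns \eqref{ufin} into \eqref{mainII}.
\end{itemize}
The proof of Theorem \ref{th} is complete.\qed

\begin{remark}\label{last}\rm
Formula \eqref{gas} also gives
\[
X=y+\Lambda+\re\sum_j\frac{6C_je^{-\ii hs_j}}{1+s_j^2}+\OO(t^{-1+3\alpha}).
\]
In \cite{ZWF}, $t^{-1/2}f_1$ is defined as the time derivative of this oscillating term. To leading order, $\partial_t$ at fixed $y$ multiplies the $j$-th summand by $3\ii s_j/(1+s_j^2)$. Setting $h=-\Lambda$, which is the value that corresponds to the point $x$, we recover the main term of \eqref{ufin}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS} A. Boutet de Monvel, J. Lenells, D. Shepelsky, Long-time asymptotics for the Degasperis--Procesi equation on the half-line, \textit{Ann. Inst. Fourier}, 69 (2019), 171--230.

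\bibitem{BS} A. Boutet de Monvel, D. Shepelsky, A Riemann--Hilbert approach for the Degasperis--Procesi equation, \textit{Nonlinearity}, 26 (2013), 2081--2107.

\bibitem{Ca} P. J. Caudrey, The inverse problem for a general $N\times N$ spectral equation, \textit{Physica D}, 6 (1982), 51--66.

\bibitem{CIL} A. Constantin, R. I. Ivanov, J. Lenells, Inverse scattering transform for the Degasperis--Procesi equation, \textit{Nonlinearity}, 23 (2010), 2559--2575.

\bibitem{CL} A. Constantin, D. Lannes, The hydrodynamical relevance of the Camassa--Holm and Degasperis--Procesi equations, \textit{Arch. Ration. Mech. Anal.}, 192 (2009), 165--186.

\bibitem{DHH} A. Degasperis, D. D. Holm, A. N. W. Hone, A new integrable equation with peakon solutions, \textit{Theor. Math. Phys.}, 133 (2002), 1463--1474.

\bibitem{DP} A. Degasperis, M. Procesi, Asymptotic integrability, in \textit{Symmetry and Perturbation Theory}, World Scientific, 1999, 23--37.

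\bibitem{DTT} P. Deift, C. Tomei, E. Trubowitz, Inverse scattering and the Boussinesq equation, \textit{Commun. Pure Appl. Math.}, 35 (1982), 567--628.

\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \textit{Ann. Math.}, 137 (1993), 295--368.

\bibitem{DJL} S. Deng, M. A. Johnson, S. Lafortune, Linear asymptotic stability of the smooth 1-solitons for the Degasperis--Procesi equation, arXiv:2604.03060.

\bibitem{DMM} M. Dieng, K. T.-R. McLaughlin, P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\db$ steepest descent method, \textit{Fields Inst. Commun.}, 83 (2019), 253--291.

\bibitem{Its} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, \textit{Soviet Math. Dokl.}, 24 (1981), 452--456.

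\bibitem{Ka} D. J. Kaup, On the inverse scattering problem for cubic eigenvalue problems of the class $\psi_{xxx}+6Q\psi_x+6R\psi=\lambda\psi$, \textit{Stud. Appl. Math.}, 62 (1980), 189--216.

\bibitem{KM} I. Kay, H. E. Moses, Reflectionless transmission through dielectrics and scattering potentials, \textit{J. Appl. Phys.}, 27 (1956), 1503--1508.

\bibitem{Le} J. Lenells, The nonlinear steepest descent method for Riemann--Hilbert problems of low regularity, \textit{Indiana Univ. Math. J.}, 66 (2017), 1287--1332.

\bibitem{LS} H. Lundmark, J. Szmigielski, Multi-peakon solutions of the Degasperis--Procesi equation, \textit{Inverse Problems}, 19 (2003), 1241--1245.

\bibitem{Ma} Y. Matsuno, The $N$-soliton solution of the Degasperis--Procesi equation, \textit{Inverse Problems}, 21 (2005), 2085--2101.

\bibitem{MM} K. T.-R. McLaughlin, P. D. Miller, The $\db$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, \textit{Int. Math. Res. Pap.}, (2006), Art. ID 48673.

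\bibitem{WZF} Z. Wang, X. Zhou, E. Fan, The Cauchy problem for the Degasperis--Procesi equation: Painlev\'e asymptotics in transition zones, arXiv:2409.01505.

\bibitem{ZWF} X. Zhou, Z. Wang, E. Fan, Soliton resolution and asymptotic stability of $N$-solitons to the Degasperis--Procesi equation on the line, arXiv:2212.01765.

\end{thebibliography}
\end{document}
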